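\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Imitation and the speed of sequential learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Agents guess a binary state one after another, each using a private
  signal and the earlier guesses. Hann-Caruthers, Martynov and Tamuz
  showed that with unbounded signals the public log-likelihood ratio
  grows sub-linearly, that it can match any sub-linear rate, and that
  with polynomial tails the time of the last mistake has finite mean. We
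  give short, self-contained proofs of all six of their theorems. The
  hardest, on the last mistake, takes two paragraphs once each agent is
  compared with an imitator who copies her predecessor unless her own
  signal is very strong. For signals with symmetric tails, including
  Gaussian signals, the comparison is sharp on the logarithmic scale.
\end{abstract}

\maketitle

\section{Introduction}

A person who sees what others have chosen, but not why, inherits only part
of what they knew. In the herding model of Banerjee~\cite{banerjee} and of
Bikhchandani, Hirshleifer and Welch~\cite{bhw}, this loss can leave a whole
population on the wrong action. Smith and S{\o}rensen~\cite{ss} showed that
mistakes do eventually stop if private signals can be arbitrarily strong.

Hann-Caruthers, Martynov and Tamuz~\cite{hmt} asked how fast this learning
is. They proved that the log-likelihood ratio of the public belief grows
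sub-linearly, and that no smaller bound holds for all signals. They
described its growth by a differential equation, whose asymptotics they
found for Gaussian signals. Finally, they showed that the expected
\emph{time to learn}, after which nobody errs, is infinite for Gaussian
signals but finite for signals with polynomial tails.

The finiteness theorem, which refuted a conjecture of
S{\o}rensen~\cite{sorensen}, is the deepest of these results and is our
main target. Its proof in~\cite{hmt} cuts the sequence of actions into
runs, bounds their number, and controls the public belief along correct
runs, along incorrect runs and at reversals. It relies on the differential
equation and on a dozen auxiliary statements.

Our proof never refers to the public belief. An agent could follow her
signal when its strength exceeds a fixed threshold, and otherwise repeat
the last action. Being rational, she does at least as well as this. The
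result is a linear inequality, with constant coefficients, between the
mistake probabilities of consecutive agents. We iterate it and choose the
threshold at the end.

We then prove the other five theorems. The same inequality implies that
agents learn the state, so we need not quote this fact. For the
differential equation we use only that a distribution function is
monotone, which removes the convexity and differentiability assumptions
of~\cite{hmt}. The only outside results we use are L\'evy's zero--one law
and the logarithmic asymptotics of the normal tail.

Lastly, we check that the simplification costs little. For symmetric tails
the comparison with the imitator gives the exact logarithmic asymptotics of
the probability of a mistake. In the Gaussian case this settles the
question with which~\cite{hmt} ends.

\subsection{Related literature}

The idea behind our inequality is old. Comparing an agent with one who
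copies a predecessor and occasionally overrules her is known as the
improvement principle; see Banerjee and Fudenberg~\cite{bf} and Acemoglu,
Dahleh, Lobel and Ozdaglar~\cite{adlo}, who use it to prove asymptotic
learning. Lobel, Acemoglu, Dahleh and Ozdaglar~\cite{lado} derive rates
from it when each agent sees one earlier action. The threshold rule goes
back to Cover's work on testing with finite memory~\cite{cover}, and Tay,
Tsitsiklis and Win~\cite{ttw} study error rates for such chains of one-bit
decisions. Proposition~\ref{prop:imitation} is a variant of the bounds in
this literature. Our contribution is the observation that it replaces the
entire analysis of runs in~\cite{hmt}.

The closest work on the same model is by Rosenberg and Vieille~\cite{rv}.
They characterize the signals for which the expected number of mistakes is
finite, and show under mild conditions that the criterion is unchanged when
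agents see only the preceding action. Theorem~\ref{thm:mistake} is in the
same spirit. Brandl, Huang and Jain~\cite{bhj} show that, for regular
tails, no policy of disclosing past actions makes this expectation finite
when it is infinite under full disclosure. We use none of these results.
Steps retained from~\cite{hmt} are identified where they occur.

\section{Model}

We keep the setting and notation of~\cite{hmt}. The state $\theta$ is
uniform on $\{-1,+1\}$, and $\PP_\pm$ and $\EE_\pm$ denote probability and
expectation given $\theta=\pm1$. Under $\PP_\pm$ the private signals
$s_1,s_2,\ldots$ are i.i.d.\ with distribution $F_\pm$, where $F_+$ and
$F_-$ are mutually absolutely continuous. Let
\[
  L_t=\log\frac{\dd F_+}{\dd F_-}(s_t),
\]
and let $G_\pm$ be its distribution function under $\PP_\pm$. If an event
$A$ is determined by $s_t$ and an independent randomization, then
\begin{equation}\label{eq:change}
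  \PP_+(A)=\EE_-(\ee^{L_t}\one_A),\qquad
  \PP_-(A)=\EE_+(\ee^{-L_t}\one_A).
\end{equation}
The probabilities of a strong correct signal in the two states are
\[
  Q_+(x)=1-G_+(x),\qquad Q_-(x)=G_-(-x).
\]
Throughout, signals are \emph{unbounded}: $Q_+$ and $Q_-$ never vanish.
Both functions are non-increasing and tend to $0$ as $x\to\infty$.

Agent $t\in\N=\{1,2,\ldots\}$ sees $s_t$ and $a_1,\ldots,a_{t-1}$, and
picks $a_t\in\{-1,+1\}$ to minimize her probability of a mistake,
\[
  p_t=\PP(a_t\ne\theta).
\]
Ties go to $-1$. The public belief is
$\mu_t=\PP(\theta=+1\mid a_1,\ldots,a_{t-1})$, and its log-likelihood ratio
is $\ell_t=\log(\mu_t/(1-\mu_t))$. By Bayes' rule, $a_t=+1$ exactly when
$\ell_t+L_t>0$, and $\ell_{t+1}=\ell_t+D_\pm(\ell_t)$ when $a_t=\pm1$,
where
\[
  D_+(x)=\log\frac{1-G_+(-x)}{1-G_-(-x)},\qquad
  D_-(x)=\log\frac{G_+(-x)}{G_-(-x)}.
\]
We write $u\sim v$ when $u/v\to1$.

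\section{The speed of learning}

Theorems~\ref{thm:sublinear}--\ref{thm:time} are due to Hann-Caruthers,
Martynov and Tamuz, and are numbered as in the arXiv version of~\cite{hmt}.
Theorems~\ref{thm:ode} and~\ref{thm:time} appear here in stronger forms.
All proofs are in the appendix.

\subsection{Sub-linear growth}

If signals were public, the log-likelihood ratio would be a random walk
with a drift. Actions, in contrast, become more and more predictable, so
the information added by each one tends to zero.

\begin{theorem}\label{thm:sublinear}
  Almost surely, $\ell_t/t\to0$.
\end{theorem}

When strong signals are common, the added information tends to zero as
slowly as we like.

\begin{theorem}\label{thm:fast}
  Let $r\colon\N\to\R_{>0}$ satisfy $r_t/t\to0$. There are signal
  distributions $F_+,F_-$ under which $\liminf_t|\ell_t|/r_t>0$ almost
  surely.
\end{theorem}

\subsection{The public belief in the long run}

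In state $+1$, each late action adds about $G_-(-\ell_t)$ to $\ell_t$. The
continuous-time version of this recursion has the same rate of growth.

\begin{theorem}\label{thm:ode}
  Let $f\colon\R_{>0}\to\R_{>0}$ satisfy $f'(t)=G_-(-f(t))$ for all large
  $t$. Then $\ell_t\sim f(t)$ almost surely under $\PP_+$.
\end{theorem}

In~\cite{hmt} it is also assumed that $G_+$ and $G_-$ are continuous and
that $G_-$ has a convex, differentiable left tail.

\subsubsection{The Gaussian case}

Signals are \emph{Gaussian} if $F_\pm$ is normal with mean $\pm1$ and
variance $\sigma^2$.

\begin{theorem}\label{thm:gauss}
  For Gaussian signals, $\ell_t\sim(2\sqrt2/\sigma)\sqrt{\log t}$ almost
  surely under $\PP_+$.
\end{theorem}

\subsection{The time to learn}

The time to learn is
\[
  T_L=\min\{t: a_\tau=\theta\text{ for all }\tau\ge t\},
\]
with $\min\emptyset=\infty$. Let $T_1$ be the first $t$ with
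$a_t\ne\theta$, or $0$ if there is none.

\begin{theorem}\label{thm:first}
  For Gaussian signals and any $\varepsilon>0$, there is a $k>0$ with
  $\PP(T_1=t)\ge k\,t^{-1-\varepsilon}$ for every $t\in\N$.
\end{theorem}

Since $T_L>T_1$, Gaussian signals give $\EE(T_L)=\infty$. Polynomial tails
give the opposite conclusion.

\begin{theorem}\label{thm:time}
  Suppose there are $c,k>0$ such that $G_-(-x)\ge cx^{-k}$ and
  $1-G_+(x)\ge cx^{-k}$ for all large $x$. Then $\EE(T_L)<\infty$. In
  fact, all moments of $T_L$ are finite.
\end{theorem}

The statement in~\cite{hmt} has equalities in the hypothesis and concerns
the first moment. We deduce the theorem from a bound that holds for every
signal distribution.

\begin{proposition}\label{prop:imitation}
  Let $q(x)=\min\{Q_+(x),Q_-(x)\}$. For all $x>0$ and $t\in\N$,
  \[
    p_t\le\ee^{-x}+\ee^{-tq(x)}.
  \]
\end{proposition}

To interpret the two terms, picture a line of imitators, each of whom
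repeats the last action unless $|L_t|$ exceeds $x$. The last of them acts
on the most recent strong signal. She errs only if that signal was
misleading, which accounts for the first term, or if no strong signal has
arrived, which accounts for the second.

\subsection{The probability of a mistake}

When the two tails agree, the equation that governs $\ell_t$ also governs
$p_t$. No earlier statement depends on this one.

\begin{theorem}\label{thm:mistake}
  Suppose that $Q_+(x)=Q_-(x)$ for all large $x$, and let $f$ be as in
  Theorem~\ref{thm:ode}. Then $-\log p_t\sim f(t)$. In particular, for
  Gaussian signals,
  \[
    p_t=\exp\Bigl(-\bigl(2\sqrt2/\sigma+o(1)\bigr)\sqrt{\log t}\Bigr).
  \]
\end{theorem}

Theorem~\ref{thm:first} gives $p_t\ge k\,t^{-1-\varepsilon}$ for Gaussian
signals, and~\cite{hmt} asks for a matching upper bound. There is none,
since $p_t$ decays more slowly than every negative power of $t$.

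\section{Conclusion}

The results of~\cite{hmt} follow from two comparisons: of a rational agent
with an imitator, and of a recursion with a differential equation. The
first uses only that each agent acts optimally and sees her immediate
predecessor. Theorem~\ref{thm:time} therefore remains true if each agent
sees any fixed set of earlier actions that includes the last one. We have
not determined the asymptotics of $p_t$ for unequal tails, or beyond the
logarithmic scale.

\begin{thebibliography}{99}

\bibitem{adlo}
D.~Acemoglu, M.~A. Dahleh, I.~Lobel, and A.~Ozdaglar.
Bayesian learning in social networks.
\emph{Review of Economic Studies}, 78(4):1201--1236, 2011.

\bibitem{banerjee}
A.~V. Banerjee.
A simple model of herd behavior.
\emph{Quarterly Journal of Economics}, 107(3):797--817, 1992.

\bibitem{bf}
A.~Banerjee and D.~Fudenberg.
Word-of-mouth learning.
\emph{Games and Economic Behavior}, 46(1):1--22, 2004.

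\bibitem{bhw}
S.~Bikhchandani, D.~Hirshleifer, and I.~Welch.
A theory of fads, fashion, custom, and cultural change as informational
cascades.
\emph{Journal of Political Economy}, 100(5):992--1026, 1992.

\bibitem{bhj}
F.~Brandl, W.~Huang, and A.~Jain.
On the inefficiency of social learning.
arXiv:2602.08812, 2026.

\bibitem{cover}
T.~M. Cover.
Hypothesis testing with finite statistics.
\emph{Annals of Mathematical Statistics}, 40(3):828--835, 1969.

\bibitem{hmt}
W.~Hann-Caruthers, V.~V. Martynov, and O.~Tamuz.
The speed of sequential asymptotic learning.
\emph{Journal of Economic Theory}, 173:383--409, 2018. arXiv:1707.02689.

\bibitem{lado}
I.~Lobel, D.~Acemoglu, M.~Dahleh, and A.~Ozdaglar.
Rate of convergence of learning in social networks.
In \emph{Proceedings of the American Control Conference}, 2009.

\bibitem{rv}
D.~Rosenberg and N.~Vieille.
On the efficiency of social learning.
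\emph{Econometrica}, 87(6):2141--2168, 2019.

\bibitem{ss}
L.~Smith and P.~S{\o}rensen.
Pathological outcomes of observational learning.
\emph{Econometrica}, 68(2):371--398, 2000.

\bibitem{sorensen}
P.~S{\o}rensen.
\emph{Rational Social Learning}.
PhD thesis, Massachusetts Institute of Technology, 1996.

\bibitem{ttw}
W.~P. Tay, J.~N. Tsitsiklis, and M.~Z. Win.
On the subexponential decay of detection error probabilities in long
tandems.
\emph{IEEE Transactions on Information Theory}, 54(10):4767--4771, 2008.

\end{thebibliography}

\appendix

\section{Imitation and the time to learn}

This section contains the whole proof of Theorem~\ref{thm:time}. It uses
only~\eqref{eq:change} and the optimality of $a_t$.

\begin{proof}[Proof of Proposition~\ref{prop:imitation}]
  Fix $x>0$ and write $q=q(x)$. Set $a_0=+1$, so that $p_0=1/2$. Let $U$
  be uniform on $[0,1]$ and independent of everything else,\footnote{The
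  role of $U$ is to equalize the tails. Under the hypothesis of~\cite{hmt}
  they are already equal for large $x$, and $U$ can be omitted.} and
  define the disjoint events
  \[
    A_+=\{L_t>x,\ U\le q/Q_+(x)\},\quad
    A_-=\{L_t\le-x,\ U\le q/Q_-(x)\}.
  \]
  Then $\PP_+(A_+)=\PP_-(A_-)=q$, and so by~\eqref{eq:change} both
  $\PP_+(A_-)$ and $\PP_-(A_+)$ are at most $q\ee^{-x}$.

  Agent $t$ could play $+1$ on $A_+$, play $-1$ on $A_-$, and copy
  $a_{t-1}$ otherwise. She would then err only if $A_{-\theta}$ occurs, or
  if $A_\theta$ fails and $a_{t-1}\ne\theta$. Given the state, $A_\theta$
  is independent of $a_{t-1}$. No rule based on her information,
  randomized or not, errs less often than $a_t$. Hence
  \begin{equation}\label{eq:step}
    p_t\le q\ee^{-x}+(1-q)p_{t-1}.
  \end{equation}
  Equivalently, $p_t-\ee^{-x}\le(1-q)(p_{t-1}-\ee^{-x})$. Iterating gives
  $p_t-\ee^{-x}\le(1-q)^t\le\ee^{-tq}$.
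\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
  Take $x=t^{1/(k+1)}$ in Proposition~\ref{prop:imitation}. For large $t$
  we have $tq(x)\ge ctx^{-k}=cx$, and so
  \[
    p_t\le\exp\bigl(-t^{1/(k+1)}\bigr)+\exp\bigl(-c\,t^{1/(k+1)}\bigr).
  \]
  Now $T_L-1$ is the supremum of the times at which a mistake is made, or
  $0$ if there are none. Thus for every $m\ge1$,
  \[
    \EE\bigl((T_L-1)^m\bigr)
    \le\EE\sum_{t\ge1}t^m\one_{\{a_t\ne\theta\}}
    =\sum_{t\ge1}t^mp_t<\infty.\qedhere
  \]
\end{proof}

\section{Sub-linear growth}

We begin with some standard consequences of~\eqref{eq:change}. For every
real $y$,
\begin{equation}\label{eq:tails}
  G_+(y)\le\ee^{y}G_-(y),\qquad 1-G_-(y)\le\ee^{-y}(1-G_+(y)).
\end{equation}
With $y=-x$ this says that $D_-(x)\le-x\le D_+(x)$. So the public belief
agrees with the latest action, which is the overturning principle
of~\cite{ss}:
\begin{equation}\label{eq:sign}
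  a_t\ell_{t+1}\ge0.
\end{equation}
Also, \eqref{eq:tails} shows that $G_+(-x)=o(Q_-(x))$ and
$1-G_-(x)=o(Q_+(x))$ as $x\to\infty$. Since $-\log(1-z)\sim z$ as $z\to0$,
we obtain the estimate of~\cite[Lemma~8]{hmt}:
\begin{equation}\label{eq:D}
  D_+(x)\sim Q_-(x),\qquad -D_-(-x)\sim Q_+(x)\qquad(x\to\infty).
\end{equation}

The first assertion of the next lemma is the learning theorem of Smith and
S{\o}rensen, which we recover from Proposition~\ref{prop:imitation}.

\begin{lem}\label{lem:learn}
  Almost surely, $\theta\ell_t\to\infty$ and
  $|\ell_{t+1}|-|\ell_t|\sim Q_{-\theta}(|\ell_t|)$.
\end{lem}

\begin{proof}
  Letting $t\to\infty$ and then $x\to\infty$ in
  Proposition~\ref{prop:imitation} gives $p_t\to0$. So $\theta$ is almost
  surely equal to a function of $(a_1,a_2,\ldots)$. L\'evy's zero--one law
  then gives $\mu_t\to\one_{\{\theta=+1\}}$ almost surely, that is,
  $\theta\ell_t\to\infty$. By~\eqref{eq:sign}, $a_t=\theta$ for all large
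  $t$, and the second assertion follows from~\eqref{eq:D}.
\end{proof}

From here Theorem~\ref{thm:sublinear} is immediate, as it is in~\cite{hmt}.

\begin{proof}[Proof of Theorem~\ref{thm:sublinear}]
  By Lemma~\ref{lem:learn} the increments of $|\ell_t|$ tend to $0$ almost
  surely, and hence so do their averages.
\end{proof}

For Theorem~\ref{thm:fast} we use symmetric integer-valued signals, as
in~\cite{hmt}. Theorem~\ref{thm:sublinear} lets us read the required tail
directly from $r$.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
  The numbers $\delta_n=\sup_{t\ge n}r_t/t$ are positive and decrease to
  $0$. For each agent draw an independent $X\in\N$ with
  $\PP(X\ge n)=\delta_n/\delta_1$. Let her signal be $\theta X$ with
  probability $\ee^X/(1+\ee^X)$, and $-\theta X$ otherwise. Then
  $L_t=s_t$, and $Q_\pm(x)\ge\delta_n/(2\delta_1)$ whenever $x<n$. In
  particular, signals are unbounded.

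  Almost surely, $|\ell_n|<n$ for large $n$ by
  Theorem~\ref{thm:sublinear}. So by Lemma~\ref{lem:learn} there is a
  random $n_0$ such that $|\ell_{n+1}|-|\ell_n|\ge\delta_n/(4\delta_1)$
  for $n\ge n_0$. Summing, for $t>n_0$,
  \[
    |\ell_t|\ge\frac{(t-n_0)\delta_t}{4\delta_1}
    \ge\Bigl(1-\frac{n_0}{t}\Bigr)\frac{r_t}{4\delta_1}.\qedhere
  \]
\end{proof}

\section{The differential equation}

Because $Q_-$ is non-increasing, a sequence that falls behind $f$ moves
faster than $f$, and one that gets ahead moves more slowly. This idea is
used in~\cite[Lemma~9]{hmt} to compare two recursions. Applying it to $f$
itself avoids turning the differential equation into a recursion, which is
the step where~\cite{hmt} needs convexity.

\begin{lem}\label{lem:compare}
  Let $f$ be as in Theorem~\ref{thm:ode}. Then $f(t)\to\infty$, and the
  following hold for any real sequence $(y_t)$.
  \begin{enumerate}
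  \item[(i)] If $0<\lambda\le1$ and $y_{t+1}-y_t\ge\lambda Q_-(y_t)$ for
    large $t$, then $\lambda f(t)-y_t$ is bounded above.
  \item[(ii)] If $\lambda\ge1$ and $y_{t+1}-y_t\le\lambda Q_-(y_t)$ for
    large $t$, then $y_t-\lambda f(t)$ is bounded above.
  \end{enumerate}
  In particular, $y_{t+1}-y_t\sim Q_-(y_t)$ implies $y_t\sim f(t)$.
\end{lem}

\begin{proof}
  We consider only large $t$. There $f$ is increasing. It is unbounded,
  since otherwise $f'\ge Q_-(\sup f)>0$. By the mean value theorem,
  \begin{equation}\label{eq:mvt}
    Q_-(f(t+1))\le f(t+1)-f(t)\le Q_-(f(t))\le1.
  \end{equation}

  (i) The difference $\lambda f(t)-y_t$ rises by at most $1$ in a step.
  When it is non-negative it does not rise at all, since then
  $y_t\le f(t)$ and so $Q_-(y_t)\ge f(t+1)-f(t)$.

  (ii) The difference $y_t-\lambda f(t)$ rises by at most $\lambda$ in a
  step. When it is at least $1$ it does not rise at all, since then
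  $y_t\ge f(t)+1\ge f(t+1)$ and so $Q_-(y_t)\le f(t+1)-f(t)$.

  For the last claim, divide these bounds by $f(t)$, let $t\to\infty$, and
  then let $\lambda\to1$ from each side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
  Under $\PP_+$, Lemma~\ref{lem:learn} gives
  $\ell_{t+1}-\ell_t\sim Q_-(\ell_t)$ almost surely. Apply
  Lemma~\ref{lem:compare}.
\end{proof}

\section{Gaussian signals}

Here $L_t=2s_t/\sigma^2$, which under $\PP_\pm$ is normal with mean
$\pm2/\sigma^2$ and variance $4/\sigma^2$. Hence $Q_+=Q_-$ and
\begin{equation}\label{eq:normal}
  -\log G_\pm(-x)\sim\sigma^2x^2/8\qquad(x\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
  Define $f$ by $t=\int_0^{f(t)}\dd x/Q_-(x)$, so that $f'=Q_-(f)$. The
  integrand is increasing, so for large $t$
  \[
    \frac{1}{Q_-(f(t)-1)}\le t\le\frac{f(t)}{Q_-(f(t))}.
  \]
  Taking logarithms and using~\eqref{eq:normal} gives
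  $\log t\sim\sigma^2f(t)^2/8$. Thus
  $f(t)\sim(2\sqrt2/\sigma)\sqrt{\log t}$, and Theorem~\ref{thm:ode}
  applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
  As in~\cite{hmt}, consider the history in which all actions are $+1$:
  let $\ell^*_1=0$ and $\ell^*_{t+1}=\ell^*_t+D_+(\ell^*_t)$. Since $D_+$
  is positive and continuous, $\ell^*_t\to\infty$. By~\eqref{eq:D} and
  Lemma~\ref{lem:compare}, $\ell^*_t\sim f(t)$, with $f$ as in the
  previous proof. Now
  \[
    \PP_+(T_1=t)=G_+(-\ell^*_t)\prod_{\tau<t}\bigl(1-G_+(-\ell^*_\tau)\bigr).
  \]
  The first factor is $t^{-1+o(1)}$ by~\eqref{eq:normal}.
  By~\eqref{eq:tails} and~\eqref{eq:D} we have
  $G_+(-\ell^*_\tau)=o(\ell^*_{\tau+1}-\ell^*_\tau)$, so the logarithm of
  the product is $o(\ell^*_t)$, and hence $o(\log t)$. Therefore
  $\PP_+(T_1=t)=t^{-1+o(1)}$. This probability is positive for every $t$,
  and $\PP(T_1=t)\ge\frac12\PP_+(T_1=t)$. The theorem follows.
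\end{proof}

\section{Sharpness of the comparison}

\begin{proof}[Proof of Theorem~\ref{thm:mistake}]
  Fix $\varepsilon\in(0,1)$. As observed in~\cite{hmt}, $p_t$ can be read
  from the public belief. Indeed, conditioning on $a_1,\ldots,a_t$ and
  using~\eqref{eq:sign},
  \[
    p_t=\EE\Bigl(\frac1{1+\ee^{|\ell_{t+1}|}}\Bigr).
  \]
  By Theorem~\ref{thm:ode} and~\eqref{eq:mvt}, the event
  $|\ell_{t+1}|\le(1+\varepsilon)f(t)$ has $\PP_+$-probability tending to
  $1$. Its probability under $\PP$ is thus at least $1/3$ for large $t$,
  and then $p_t\ge\frac16\ee^{-(1+\varepsilon)f(t)}$.

  For the other direction let $y_t=-\log(\varepsilon p_t)$, which tends to
  infinity. For large $t$, inequality~\eqref{eq:step} for agent $t+1$ with
  $x=y_t$ reads
  \[
    p_{t+1}\le\bigl(1-(1-\varepsilon)Q_-(y_t)\bigr)p_t.
  \]
  Hence $y_{t+1}-y_t\ge(1-\varepsilon)Q_-(y_t)$, and
  Lemma~\ref{lem:compare}(i) gives
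  $-\log p_t\ge(1-\varepsilon)f(t)-O(1)$. Since $\varepsilon$ is
  arbitrary, $-\log p_t\sim f(t)$. For Gaussian signals, $f$ was computed
  in the proof of Theorem~\ref{thm:gauss}.
\end{proof}

\end{document}
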